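\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\risk}{\mathfrak{R}(n,d,p)}

\title{A Short Proof of the Phase Transition in\\
Heavy-Tailed Mean Estimation under $\ell_p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and Zhivotovskiy recently
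determined the minimax expected $\ell_p$ error for estimating the mean of a
distribution on $\R^d$ with identity covariance. Their rate has two branches,
and they prove the two lower bounds by different methods: Gaussian minimax
theory for one, and a decoding argument for the other. We obtain both from a
single observation. If the samples in a coordinate cancel in pairs, then
negating them only reorders them, so they say nothing about the sign of the
mean. Together with a known pointwise inequality for order statistics, this
gives a short, self-contained proof of the full theorem, with explicit
constants.
\end{abstract}

\section{Introduction}

How accurately can the mean of a random vector in $\R^d$ be estimated from $n$
independent samples, if we know only that its covariance is the identity? For
the expected Euclidean error the answer is of order $\sqrt{d/n}$, as it is for
Gaussian data. Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and
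Zhivotovskiy~\cite{ACHLZ} answered the question for every $\ell_p$ norm, and
found that the Gaussian rate can fail when the sample is small.

\begin{theorem}[Phase transition in $\ell_p$~\cite{ACHLZ}, informal]
\label{thm:informal}
Let $\bp=\min\{p,\max\{\log d,1\}\}$. Over distributions with covariance $I_d$,
the minimax expected $\ell_p$ error is within universal constant factors of
\[
\begin{cases}
d^{\frac{1}{2\lceil n/2\rceil}}, & \bp>2\lceil n/2\rceil,\\[1ex]
d^{1/\bp}\sqrt{\bp/n}, & \bp\le 2\lceil n/2\rceil.
\end{cases}
\]
Coordinate-wise median of means attains this rate.
\end{theorem}

We give a simpler proof of this theorem, for all $n$, $d$ and
$p\in[1,\infty]$. It uses independence, the triangle inequality and Jensen's
inequality. The references below are for credit; the proof invokes none of them.

\paragraph{Phase transition and cancelling pairs.}
For the lower bound, give each coordinate the mean $+h$ or $-h$ at random, and
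group the samples into $k=\lceil n/2\rceil$ pairs. A suitable two-point
distribution of variance one makes a pair sum to zero with probability at least
$1/(1+3h^2)$. Let $T$ be the set of coordinates in which all $k$ pairs do so.
Reversing the signs of the means on $T$ leaves the data exactly as likely, so
every estimator has expected error at least $h\E\|\one_T\|_p$, where $\one_T$ is
the indicator vector of $T$. The two branches come from two choices of $h$.

\paragraph{Comparison with the existing proof.}
The only earlier proof we know is that of~\cite{ACHLZ}. Its large-sample lower
bound quotes two results: the minimax identity for the Gaussian location model,
which rests on Anderson's inequality~\cite{Anderson}, and the order of the
expected $\ell_p$ norm of a Gaussian vector, uniformly in $p$ and $d$. Its
small-sample lower bound is deduced from a separate high-probability
theorem~\cite[Theorem~4.4]{ACHLZ}. That theorem turns an estimator into a
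decoder, bounds the success probability of every decoder, and estimates the
overlap of two product measures. The sign reversal above replaces all of these
steps. (The Gaussian argument also shows that the large-sample bound holds
within the Gaussian family. This is not part of the theorem, and we do not
reprove it.)

The upper bound in~\cite{ACHLZ} uses a moment bound for the median. Following
Larsen, Pagh and T\v{e}tek~\cite{LPT}, it is proved there by integrating tails
and applying an inequality for multiple integrals. We keep the estimator and
the reduction to moments, but get the moment bound from a one-line pointwise
inequality, and treat both regimes together. That inequality is not new: it is
the one used by Papadatos~\cite[Theorem~1]{Papadatos} for nonnegative order
statistics.

\paragraph{Related lower bounds.}
Placing independent signs on the coordinates is Assouad's
method~\cite{Assouad}, also used in~\cite{ACHLZ}, and reversing the signs that
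the data do not reveal is familiar from no-free-lunch arguments. Both of our
two-point distributions are known. The one with an atom at zero is coupled with
its reflection by Devroye, Lerasle, Lugosi and
Oliveira~\cite[Section~4.3]{DLLO}, who use the all-zero sample. The other is a
translate of the distribution in~\cite[Theorem~4.4]{ACHLZ}, whose proof uses
balanced samples. What we add is to view both as instances of pairwise
cancellation, and to reverse all cancelling coordinates at once, which handles
every $p$ and both regimes. In one dimension, Degenne and Mathieu~\cite{DM} use
divergences to show that an error of $h$ standard deviations has worst-case
probability at least $\frac14(1+h^2)^{-n}$, and they improve the exponent to
$n/2$ asymptotically. Theorem~\ref{thm:informal} needs the exponent
$\lceil n/2\rceil$ for each fixed $n$. Here it is just the number of pairs.

\section{Notation and Organization}

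Logarithms are natural, $[a]=\{1,\dots,a\}$, and $1/\infty=0$. Throughout,
$n$ and $d$ are positive integers, $p\in[1,\infty]$, and
\[
k=\lceil n/2\rceil,\qquad
\bp=\min\{p,\max\{\log d,1\}\},\qquad
s=\min\{\bp,2k\}.
\]
Thus $k\le n\le 2k$ and $1\le s\le p$. The median of an even number of reals is
the average of the middle two. An estimator is a measurable map
$\cA:(\R^d)^n\to\R^d$, and $\mu_P$ denotes the mean of a distribution $P$.

\paragraph{Organization:}
Section~\ref{sec:expectation} contains the precise form of
Theorem~\ref{thm:informal} and its entire proof. Section~\ref{sec:highprob} is a
by-product: it derives the high-probability $\ell_\infty$ theorem
of~\cite{ACHLZ} from the same ingredients.

\section{Optimal Guarantees in Expectation}
\label{sec:expectation}

The quantity to be determined is
\[
\risk=\inf_{\cA}\ \sup_{P:\,\Cov_P(X)=I_d}\
\E_{P^{\otimes n}}\|\cA(X_1,\dots,X_n)-\mu_P\|_p .
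\]
The following is \cite[Theorem~3.1]{ACHLZ}, with both constants made explicit.

\begin{theorem}\label{thm:main}
For all positive integers $n,d$ and all $p\in[1,\infty]$,
\[
\frac1{18}\,d^{1/s}\sqrt{\frac sn}\ \le\ \risk\ \le\ 4\,d^{1/s}\sqrt{\frac sn}.
\]
The upper bound is attained by coordinate-wise median of means.
\end{theorem}

If $\bp>2k$, then $s/n=2k/n\in[1,2]$, so this is the rate of
Theorem~\ref{thm:informal}.

\subsection{Upper bound}

Given $t\in[n]$, split the sample into $t$ buckets whose sizes differ by at most
one. The coordinate-wise median of means $\hat\mu$ takes, in each coordinate,
the median of the $t$ bucket averages. Write
\[
r=\lceil t/2\rceil,\qquad m=\lfloor n/t\rfloor\ge \frac{n}{2t}.
\]
As in~\cite{ACHLZ}, the upper bound allows i.i.d.\ samples with any mean $\mu$
and any covariance $\Sigma$.

\begin{lemma}[Moments of the median]\label{lem:median}
For every $j\in[d]$, we have $\E|\hat\mu_j-\mu_j|^{2r}\le(4\Sigma_{jj}/m)^r$.
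\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_t$ be the bucket averages in coordinate $j$, minus $\mu_j$.
They are independent, $\E Z_i^2\le\Sigma_{jj}/m$, and their median is
$M=\hat\mu_j-\mu_j$. At least $r$ of them are $\ge M$ and at least $r$ are
$\le M$. Whatever the sign of $M$, at least $r$ therefore satisfy
$Z_i^2\ge M^2$, and so
\[
M^{2r}\le\sum_{I\subseteq[t],\,|I|=r}\ \prod_{i\in I}Z_i^2 .
\]
There are at most $2^t\le4^r$ terms, each with expectation at most
$(\Sigma_{jj}/m)^r$.
\end{proof}

Now take $t=\min\{n,2\lceil\bp/2\rceil-1\}$, the number of nonempty buckets
used in~\cite{ACHLZ}. Then $r=\lceil s/2\rceil$, so $s\le 2r$ and
$t\le2r\le2s$. In particular $m\ge n/(4s)$. By $\|\cdot\|_p\le\|\cdot\|_s$,
Jensen's inequality and Lemma~\ref{lem:median},
\begin{equation}\label{eq:upper}
\E\|\hat\mu-\mu\|_p
\le\Bigl(\sum_{j=1}^d\E|\hat\mu_j-\mu_j|^s\Bigr)^{1/s}
\le\frac{2}{\sqrt m}\Bigl(\sum_{j=1}^d\Sigma_{jj}^{s/2}\Bigr)^{1/s}
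\le4\Bigl(\sum_{j=1}^d\Sigma_{jj}^{s/2}\Bigr)^{1/s}\sqrt{\frac sn}.
\end{equation}

\subsection{Lower bound}

We first find a distribution with mean $h$ under which two samples often
cancel.

\begin{lemma}[Cancelling pairs]\label{lem:pair}
For every $h>0$ there is a two-point distribution $Q_h$, with mean $h$ and
variance $1$, such that two independent draws from $Q_h$ sum to zero with
probability at least $1/(1+3h^2)$.
\end{lemma}

\begin{proof}
Put $a=\sqrt{1+h^2}$. Both distributions below have mean $h$ and second
moment $a^2$.

If $h\le1$, put mass $1/a^2$ at $0$ and mass $h^2/a^2$ at $a^2/h$. Both draws
are zero with probability $1/a^4$, and $a^4=1+2h^2+h^4\le1+3h^2$.

If $h>1$, put mass $(1\pm h/a)/2$ at $\pm a$. The draws have opposite signs with
probability $(1-h^2/a^2)/2=1/(2a^2)$, and $2a^2=2+2h^2\le1+3h^2$.
\end{proof}

\begin{lemma}[Sign reversal]\label{lem:flip}
If $h>0$ and $0<\lambda\le d\,(1+3h^2)^{-k}$, then
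\[
\risk\ \ge\ h\,\frac{\lambda}{1+\lambda}\,(1+\lambda)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a $2k\times d$ matrix of independent draws from $Q_h$. Let $\eps$ be
uniform on $\{-1,1\}^d$ and independent of $Y$, and set $X_{ij}=\eps_jY_{ij}$.
Given $\eps$, the rows of $X$ are i.i.d.\ with mean $h\eps$ and covariance
$I_d$. Fix an estimator, and write $\cA(X)$ for its value on the first $n$ rows.
Its worst-case risk is at least $\E\|\cA(X)-h\eps\|_p$. Define
\[
T=\{j\in[d]:\ Y_{2i-1,j}+Y_{2i,j}=0\text{ for all }i\in[k]\}.
\]
The events $\{j\in T\}$ are independent, and each has probability at least
$(1+3h^2)^{-k}$. Hence $\E|T|\ge\lambda$.

Form $(\eps',Y')$ by negating both $\eps_j$ and column $j$ of $Y$, for every
$j\in T$. This changes neither $X$ nor $T$, and since $T$ is unchanged the map
is its own inverse. Negating a column in $T$ merely swaps the two entries of
each pair, so the map also preserves the probability of each of the finitely
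many outcomes $(\eps,Y)$. Consequently,
\begin{equation}\label{eq:flip}
(X,\eps')\text{ has the same distribution as }(X,\eps).
\end{equation}
The triangle inequality now gives
\[
\E\|\cA(X)-h\eps\|_p
=\frac12\E\bigl[\|\cA(X)-h\eps\|_p+\|\cA(X)-h\eps'\|_p\bigr]
\ge\frac h2\E\|\eps-\eps'\|_p
=h\E\|\one_T\|_p .
\]
Finally, $\|\one_T\|_p=\sum_{j\in T}|T|^{1/p-1}$, also when $p=\infty$ or $T$ is
empty. The function $x\mapsto(1+x)^{1/p-1}$ is convex and non-increasing on
$[0,\infty)$, so independence and Jensen's inequality yield
\[
\E\|\one_T\|_p
=\sum_{j=1}^d\Pr[j\in T]\,\E\Bigl[\bigl(1+|T\setminus\{j\}|\bigr)^{1/p-1}\Bigr]
\ge\frac{\E|T|}{1+\E|T|}\,\bigl(1+\E|T|\bigr)^{1/p}.
\]
The right side increases with $\E|T|$, which is at least $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound is \eqref{eq:upper} with $\Sigma=I_d$. For the lower bound we
choose $h$ and $\lambda$ in Lemma~\ref{lem:flip}.

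Suppose that $\bp\le2k$, so $s=\bp$. Take $h=\sqrt{s/(3k)}$ and
$\lambda=de^{-s}$, which is allowed because $(1+s/k)^k\le e^s$. Since
$s\le1+\log d$, we have $\lambda\ge1/e$. Also
$(1+\lambda)^{1/p}\ge\lambda^{1/s}=d^{1/s}/e$: this is clear if $s=p$, and
otherwise $s\ge\log d$, so that $\lambda\le1$. As $k\le n$ and
$\sqrt3\,e(1+e)<18$,
\[
\risk\ \ge\ \sqrt{\frac{s}{3k}}\cdot\frac1{1+e}\cdot\frac{d^{1/s}}e
\ \ge\ \frac1{18}\,d^{1/s}\sqrt{\frac sn}.
\]

Suppose that $\bp>2k$, so $s=2k<\log d$. Take $h=d^{1/s}/2>1$ and $\lambda=1$,
which is allowed because $(1+3h^2)^k\le(4h^2)^k=d$. As $s\le2n$,
\[
\risk\ \ge\ \frac h2\ =\ \frac{d^{1/s}}4\ \ge\ \frac1{4\sqrt2}\,d^{1/s}\sqrt{\frac sn}.
\]
In both cases the claimed bound follows. \qed

\begin{remark}
Lemma~\ref{lem:flip} also shows where the threshold comes from. As long as
$d(1+3h^2)^{-k}\ge1$, it gives a bound of order $d^{1/p}\,h\,(1+3h^2)^{-k/p}$.
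This expression increases for all $h>0$ exactly when $p\ge2k$. In that case it
pays to raise $h$ until only about one coordinate is guaranteed to cancel on
average.
\end{remark}

\section{Optimal Guarantees with High Probability in
\texorpdfstring{$\ell_\infty$}{l-infinity}}
\label{sec:highprob}

Let $\mathfrak Q(n,d,\delta)$ be the infimum of those $x>0$ for which some
estimator satisfies
\[
\Pr_{P^{\otimes n}}\bigl[\|\cA(X_1,\dots,X_n)-\mu_P\|_\infty\ge x\bigr]\le\delta
\]
for every $P$ with covariance $I_d$. Lemma~\ref{lem:median} and the
symmetry~\eqref{eq:flip} also give \cite[Theorem~4.1]{ACHLZ}, in the following
form.

\begin{theorem}\label{thm:highprob}
Let $0<\delta\le1/16$ and $L=\log(d/\delta)$, and put
\[
\psi=\begin{cases}
(d/\delta)^{1/(2k)}, & n\le2\lceil L\rceil,\\[.5ex]
\sqrt{L/n}, & n>2\lceil L\rceil.
\end{cases}
\]
Then $\psi/8\le\mathfrak Q(n,d,\delta)\le10\psi$. The upper bound is attained by
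coordinate-wise median of means with $t=\min\{n,2\lceil L\rceil\}$ buckets.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $x=2(d/\delta)^{1/(2r)}/\sqrt m$. By
Lemma~\ref{lem:median}, Markov's inequality and a union bound,
$\Pr[\|\hat\mu-\mu\|_\infty\ge x]\le\delta$. If $n\le2\lceil L\rceil$, then
$r=k$ and $m=1$, so $x=2\psi$. Otherwise $r=\lceil L\rceil\le 2L$ and
$m\ge n/(8L)$, so $x\le2\sqrt{8e}\,\psi\le10\psi$.

\emph{Lower bound.} Put $u=\frac1k\log\frac{d}{4\delta}$. Since $L\ge2\log4$, we
have $u\ge L/(2k)$. Use the construction of Lemma~\ref{lem:flip} with
$3h^2=e^u-1$. Each coordinate lies in $T$ with probability at least $4\delta/d$,
so
\[
\Pr[T\ne\emptyset]\ge1-e^{-4\delta}>2\delta .
\]
When $T\neq\emptyset$, the points $h\eps$ and $h\eps'$ are $2h$ apart in
$\ell_\infty$, so $\cA(X)$ is at distance at least $h$ from one of them. By
\eqref{eq:flip}, $\Pr[\|\cA(X)-h\eps\|_\infty\ge h]>\delta$. Hence
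$\mathfrak Q(n,d,\delta)\ge h$.

We always have $3h^2\ge u\ge L/(2n)$, which gives $h\ge\psi/8$ when
$n>2\lceil L\rceil$. If $n\le2\lceil L\rceil$, then $k\le2L$ and $u\ge1/4$, so
\[
3h^2\ge(1-e^{-1/4})\,e^u\ge\frac{e^u}{5}\ge\frac{\psi^2}{20},
\]
and again $h\ge\psi/8$.
\end{proof}

\begin{thebibliography}{ACHLZ26}

\bibitem[ACHLZ26]{ACHLZ}
I.~Aden-Ali, Y.~Cherapanamjeri, M.~M{\o}ller H{\o}gsgaard, K.~G. Larsen, and
N.~Zhivotovskiy.
Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms.
arXiv:2611.20176, 2026.

\bibitem[And55]{Anderson}
T.~W. Anderson.
The integral of a symmetric unimodal function over a symmetric convex set and
some probability inequalities.
\emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem[Ass83]{Assouad}
P.~Assouad.
Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem[DLLO16]{DLLO}
L.~Devroye, M.~Lerasle, G.~Lugosi, and R.~I. Oliveira.
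Sub-Gaussian mean estimators.
\emph{Ann. Statist.}, 44(6):2695--2725, 2016. arXiv:1509.05845.

\bibitem[DM24]{DM}
R.~Degenne and T.~Mathieu.
Information lower bounds for robust mean estimation.
arXiv:2403.01892, 2024.

\bibitem[LPT21]{LPT}
K.~G. Larsen, R.~Pagh, and J.~T\v{e}tek.
CountSketches, feature hashing and the median of three.
In \emph{International Conference on Machine Learning}, 2021. arXiv:2102.02193.

\bibitem[Pap21]{Papadatos}
N.~Papadatos.
Optimal moment inequalities for order statistics from nonnegative random
variables.
\emph{Probab. Engrg. Inform. Sci.}, 35(2), 2021. arXiv:1806.05095.

\end{thebibliography}
\end{document}
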